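# Novikov type inequalities for 1-forms which are not closed

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove the Morse inequalities, with the von Neumann Betti numbers of the universal covering, for every 1-form with Morse zeros which is not everywhere positive along any contractible loop. The form need not be closed. It follows that all $L^2$ Betti numbers of a closed manifold vanish if it carries a codimension one foliation which is real analytic or has $\pi_1$-injective leaves. We also treat other regular coverings, and show by an example that they require a further condition.

## §0. Introduction

The Morse inequalities have two classical extensions. Novikov [N1] replaced the function by a closed 1-form, and Novikov and Shubin [NS] replaced the Betti numbers by von Neumann Betti numbers. Farber [F, Theorem 1] combined the two: the inequalities of [NS] hold for a closed 1-form and any regular covering on which it becomes exact. For fibrations over the circle this recovers a vanishing theorem of Lück [L1].

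Here we remove the assumption that the form is closed. A form is closed when its integral over every contractible loop is zero. For the universal covering we require only that no contractible loop be positive for the form at every point. In particular, Lück's theorem extends from fibrations to all smooth codimension one foliations without null-homotopic closed transversals. Morse theory for non-closed forms, and for integrable ones in particular, is discussed as a problem in [N2], in terms of different invariants.

Twisted inequalities for closed forms were obtained in [BF] and [MS]. The closest later result known to me is due to Hughes and Kielak [HK]. For a complex with finite $k$-skeleton, they show that if the rational Novikov homology of a nonzero class in $H^1(\,\cdot\,;\mathbf R)$ vanishes up to degree $k$, then so do the $L^2$ Betti numbers. All these results start from a real cohomology class. Ours needs none, and it applies to homology spheres.

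The cyclic coverings used in [F] are therefore not available. Instead, we construct an operator on simplicial chains which is triangular with respect to a random order of the simplices, and apply the Gram–Schmidt process. This use of orders goes back to Helson and Lowdenslager [HL], Arveson [Ar] and Linnell [Li], and Lemma 2.3 below is a qualitative form of the Szegő theorem for random orders of Austin [Au, Theorem B]. Our order on the leaves is a randomized version of the orders on trees and leaf spaces constructed by Calegari and Dunfield [CD], Dicks and Šunić [DS], and Zhao [Z].

## §1. The main results

We begin with the definitions. Let $\omega$ be a smooth 1-form on a closed connected manifold $M$ of dimension $n$. A zero of $\omega$ is a *Morse zero* if $\omega=dq+O(|u|^2)$ in coordinates $u$ centred at it, where $q$ is a nondegenerate quadratic form. Its *index* is the index of $q$, and $c_j(\omega)$ is the number of zeros of index $j$. A piecewise smooth path $\gamma$ is *positive* if $\omega(\dot\gamma)>0$ everywhere, including at the ends of each smooth piece.

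For a normal subgroup $\pi'$ of $\pi=\pi_1(M)$, put $G=\pi/\pi'$ and let $\tilde M$ be the corresponding covering. Its von Neumann Betti numbers are written $b^{(2)}_j(\tilde M;G)$. We use [L2] for their standard properties.

**1. Theorem.** *Let $\omega$ be a smooth 1-form on $M$, not necessarily closed, all of whose zeros are Morse. Suppose that no positive loop represents an element of $\pi'$, and that one of the following conditions holds:*

*(A) $\operatorname{Hom}(\pi',\mathbf Z)=0$; for example, $\tilde M$ is the universal covering;*

*(B) the lift of $\omega$ to $\tilde M$ is $h\,df$, where $h>0$ and $f:\tilde M\to\mathbf R$ is equivariant for some action of $G$ on $\mathbf R$ by increasing homeomorphisms;*

*(C) $G$ is amenable.*

*Then*
$$\sum_{k=0}^i(-1)^kc_{i-k}(\omega)\ \ge\ \sum_{k=0}^i(-1)^kb^{(2)}_{i-k}(\tilde M;G),\qquad i=0,1,2,\dots\tag{1-1}$$
*In particular, $c_i(\omega)\ge b_i^{(2)}(\tilde M;G)$.*

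Under (B) the hypothesis on loops is automatic. Theorem 1 of [F] is the special case of (B) in which $h=1$ and $G$ acts by translations.

The hypothesis on loops cannot be omitted. A form defining the Reeb foliation of $S^3$ has no zeros, whereas $b_0^{(2)}(S^3)=1$.

This hypothesis implies that
$$\omega\wedge d\omega=0.\tag{1-2}$$
Indeed, otherwise $\omega$ restricts to a contact form on some small 3-disc. In Darboux coordinates this form is $dz+x\,dy-y\,dx$, and small circles about the $z$-axis are positive.

If $n\ge3$ and (1-2) holds, then every nondegenerate zero $p$ is Morse. This classical observation follows from the linear part of (1-2), which says that $\alpha\wedge(d\omega)_p=0$ for every covector $\alpha$, so that $(d\omega)_p=0$.

**2. Corollary (Vanishing Theorem).** *Suppose that $M$ carries a smooth codimension one foliation without null-homotopic closed transversals. Then all von Neumann Betti numbers of the universal covering of $M$ are zero. This applies to every real analytic codimension one foliation, and to every smooth one whose leaves are $\pi_1$-injective.*

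**3. Corollary (Analytic forms).** *Let $n\ge 3$, and let $\omega$ be a real analytic 1-form with nondegenerate zeros and $\omega\wedge d\omega=0$. Then (1-1) holds for the universal covering.*

*Proof of Corollaries 2 and 3.* Passing to a double covering multiplies the von Neumann Betti numbers by 2. So we may assume that the foliation in Corollary 2 is defined by a form without zeros, and Theorem 1(A) gives the vanishing.

For the remaining statements we use Haefliger's theorem [H]: if a smooth codimension one foliation of a manifold, compact or not, has a null-homotopic closed transversal, then the holonomy of some loop in a leaf is the identity on one side and not on the other. This cannot happen for an analytic foliation. Nor can it happen in the universal covering of a foliation with $\pi_1$-injective leaves, where all leaves are simply connected. For Corollary 3, apply Haefliger's theorem to the complement of the zeros, which has the same fundamental group as $M$. ∎

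In dimension three, Corollary 2 is known from the structure theory of 3-manifolds and [LL]. In general, its statement in degree zero is Haefliger's result that $\pi_1(M)$ is infinite. The higher degrees give further obstructions, although every closed connected manifold of Euler characteristic zero has a smooth codimension one foliation [T].

**4. Corollary (Obstructions to foliations).** *Let $M$ carry a foliation as in Corollary 2. Then:*

*(a) $M$ is not of the form $P\times S^3$ with $\chi(P)\ne0$;*

*(b) $\pi_1(M)$ is not a free product of two nontrivial groups, unless both have order 2;*

*(c) if $\pi_1(M)$ is virtually RFRS, then a subgroup of finite index maps onto $\mathbf Z$ with finitely generated kernel.*

*Proof.* A manifold excluded by (a) has a nonzero $L^2$ Betti number by the Euler–Poincaré and Künneth formulas. One excluded by (b) has $b_1^{(2)}>0$. Part (c) follows from Kielak's theorem [K] that an infinite, finitely generated, virtually RFRS group has such a subgroup if and only if $b_1^{(2)}=0$. ∎

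One would like the absence of positive loops in $\pi'$ to suffice for every covering, with no mention of (A), (B) or (C). This is false, even for closed forms.

**5. Theorem (A further condition is needed).** *There exist a closed 3-manifold $M$, a closed 1-form $\omega$ on $M$ with Morse zeros, and a normal subgroup $\pi'$ containing no positive loop, such that $G=\pi/\pi'$ is virtually free and*
$$b_1^{(2)}(\tilde M;G)>c_1(\omega)+1.$$

Section 2 contains the proof of Theorem 1, and Section 3 the example for Theorem 5.

## §2. Proof of Theorem 1

We first dispose of case (A) for $n\le2$. If $G$ is amenable, this is part of case (C). Otherwise $n=2$ and $G$ is infinite, so $b_0^{(2)}=b_2^{(2)}=0$. Then (1-1) follows from $c_0-c_1+c_2=\chi(M)=-b_1^{(2)}$. From now on we assume $n\ge3$ in case (A).

Let $Z\subset\tilde M$ be the set of zeros of the lifted form, and put $M^\circ=\tilde M-Z$. By hypothesis, $\tilde M$ contains no positive loop. Distances are measured in a metric lifted from $M$.

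### 2.1. Positive paths

We shall use the following fact twice.

(P0) *If a path $\gamma:[0,1]\to M^\circ$ has $\omega(\dot\gamma)\ge0$, and $\omega(\dot\gamma)$ is not identically zero, then a positive path runs from $\gamma(0)$ to $\gamma(1)$.*

To see this, take a vector field $\nu$ near $\gamma$ with $\omega(\nu)=1$, and move $\gamma(t)$ along $\nu$ for time $\varepsilon\lambda(t)$. The first variation of $\omega(\dot\gamma)$ is $\lambda'+b\lambda$, where $b=(L_\nu\omega)(\dot\gamma)$. Fix a closed interval on which $\omega(\dot\gamma)>0$. Using the integrating factor $e^{\int b}$, choose $\lambda$ with $\lambda(0)=\lambda(1)=0$ and $\lambda'+b\lambda>0$ outside the interior of this interval. For small $\varepsilon>0$ the new path is positive.

Near a zero $p$ of index $k$, choose coordinates $(x,y)\in\mathbf R^k\times\mathbf R^{n-k}$ in which $q=(|y|^2-|x|^2)/2$, and write $\omega=\alpha\cdot dx+\beta\cdot dy$. The set $\beta=0$ is a graph $y=\eta(x)$ with $\eta=O(|x|^2)$. After replacing $y$ by $y-\eta(x)$ we have $\beta(x,0)=0$. Thus, near $p$,
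$$\omega(y\partial_y)>0\ \text{ if } y\ne0,\qquad \omega(x\partial_x)<0\ \text{ if }y=0\ne x,\qquad \omega(x\partial_x-y\partial_y)<0\ \text{ off } p.\tag{2-1}$$
Rescaling, we arrange that (2-1) holds on $U_p=\{|x|\le3,\ |y|\le3\}$. These charts are chosen disjoint and $G$-equivariant, and they can be made as small as we wish.

Let $\prec$ be the smallest transitive relation on $\tilde M$ such that

- $u\prec u'$ if a positive path runs from $u$ to $u'$;
- $(x,0)\prec p\prec(0,y)$ in each $U_p$, for $x\neq0$ and $y\ne0$.

We write $u\preceq u'$ if $u\prec u'$ or $u=u'$. The relation is $G$-invariant and has the following properties.

(P1) *If $u\prec u'$ and $u,u'\in M^\circ$, then a positive path runs from $u$ to $u'$. Consequently $u\prec u$ never holds in $\tilde M$.*

Indeed, a passage $(x,0)\prec p\prec(0,y)$ can be replaced by the broken line through $(x,0)$, $(\varepsilon x,0)$, $(\varepsilon x,y/2)$ and $(0,y)$. For small $\varepsilon$, (2-1) shows that (P0) applies to it. A cycle of relations contains a point of $M^\circ$, so it would give a positive loop.

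(P2) *A relation $u\prec u'$ persists when those of $u,u'$ which lie in $M^\circ$ are moved slightly.*

Indeed, by inserting a point $(x/2,0)$ or $(0,y/2)$ if necessary, we may assume that the chain of relations meets such an endpoint in a positive path. The ends of a positive path can be moved.

### 2.2. Two claims

A *random order* on a countable $G$-set will mean a $G$-invariant probability measure on the space of its total orders. Dimensions of Hilbert $G$-modules are von Neumann dimensions.

**Claim 1.** *Every countable $G$-invariant set $V\subset M^\circ$ has a random order in which, almost surely, $u\prec u'$ implies $u<u'$.*

Fix $i$. Given a triangulation of $M$, let $C_j$ be the space of $\ell^2$ chains of degree $j$ on $\tilde M$, and put
$$X=C_i\oplus C_{i-2}\oplus\cdots,\qquad Y=C_{i-1}\oplus C_{i-3}\oplus\cdots.$$
Let $\Sigma$ be the basis of $X$ formed by the simplices, oriented equivariantly.

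**Claim 2.** *For a suitable triangulation there exist an operator $N:X\to X$, given by a matrix over $\mathbf Z[G]$, and an equivariant map $\mu:\Sigma\to\tilde M$, with the following properties.*

*(a) One has*
$$\dim\overline{(1+N)X}\ \le\ \dim Y+\dim\overline{\partial C_{i+1}}+\sum_{k=0}^i(-1)^kc_{i-k}(\omega).\tag{2-2}$$

*(b) If a simplex $\tau$ occurs in $N\sigma$, then $\mu(\tau)\prec\mu(\sigma)$, and at most one of these two points is a zero.*

We deduce the theorem first, and prove the claims in 2.5 and 2.6.

**2.3. Lemma.** *Let $G$ act freely on $\Sigma$ with finitely many orbits, and let $N$ be a bounded equivariant operator on $\ell^2(\Sigma)$. Suppose that $\Sigma$ has a random order in which, almost surely, $\tau<\sigma$ whenever $\tau$ occurs in $N\sigma$. Then the closure $K$ of the image of $1+N$ has dimension $|\Sigma/G|$.*

*Proof.* Put $a_\sigma=(1+N)\sigma$. For a given order, subtract from $a_\sigma$ its orthogonal projection onto the closed span of the $a_\tau$ with $\tau<\sigma$. These $a_\tau$ have zero $\sigma$-coordinate, so the result has $\sigma$-coordinate 1. Normalize it to a unit vector $\xi_\sigma$. This vector depends measurably on the order, as one sees by exhausting $\Sigma$ by finite sets.

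Since the order is total, the $\xi_\sigma$ form an orthonormal system in $K$. The function $\mathbf E|\langle\xi_\sigma,\tau\rangle|^2$ of $(\sigma,\tau)$ is invariant under the diagonal action of $G$. Let $\Sigma_0$ be a set of orbit representatives and $P_K$ the orthogonal projection onto $K$. Bessel's inequality and this invariance give
$$\dim K=\sum_{\tau\in\Sigma_0}\|P_K\tau\|^2\ge\sum_{\tau\in\Sigma_0}\sum_{\sigma\in\Sigma}\mathbf E|\langle\xi_\sigma,\tau\rangle|^2=\sum_{\sigma\in\Sigma_0}\sum_{\tau\in\Sigma}\mathbf E|\langle\xi_\sigma,\tau\rangle|^2=|\Sigma_0|.$$
The opposite inequality is clear. ∎

### 2.4. The inequalities

Take $N$ and $\mu$ from Claim 2, and order $V=\mu(\Sigma)-Z$ by Claim 1. Assign a key to each $\sigma\in\Sigma$ as follows.

- If $\mu(\sigma)\in V$, the key is $(\mu(\sigma),0)$.
- If $\mu(\sigma)\in Z$, the key is $(w,1)$, where $w$ is the largest of the finitely many points $\mu(\tau)\in V$ with $\tau$ occurring in $N\sigma$. We put $w=-\infty$ if $N\sigma=0$.

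Order $\Sigma$ lexicographically by keys, breaking ties with independent uniform labels in $[0,1]$.

Suppose that $\tau$ occurs in $N\sigma$. If $\mu(\tau)\in V$, then $\tau<\sigma$ by construction. If $\mu(\tau)\in Z$, then $\mu(\sigma)\in V$, and every $\upsilon$ occurring in $N\tau$ satisfies $\mu(\upsilon)\prec\mu(\tau)\prec\mu(\sigma)$. So again $\tau<\sigma$.

By Lemma 2.3, the left side of (2-2) equals $\dim X$. On the other hand, additivity of dimension gives
$$\sum_{k=0}^i(-1)^kb^{(2)}_{i-k}(\tilde M;G)=\dim X-\dim Y-\dim\overline{\partial C_{i+1}}.$$
Hence (2-2) implies (1-1).

### 2.5. Proof of Claim 1

In case (B), order $V$ by the values of $f$, breaking ties with independent labels. By (P1) this order extends $\prec$.

In case (C), the total orders on $V$ which extend the partial order $\prec$ form a nonempty compact $G$-space. It has an invariant probability measure because $G$ is amenable.

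Consider case (A). Since $n\ge3$, the manifold $M^\circ$ is connected and $H^1(M^\circ;\mathbf Z)=0$. By (1-2), $\omega$ defines a co-oriented foliation of $M^\circ$. A *box* is a foliation chart $\mathbf R^{n-1}\times\mathbf R$ in which $\omega$ is a positive multiple of the differential of the last coordinate, the *height*.

A leaf meets a box in at most one plaque, since otherwise (P0) would give a positive loop. Thus every leaf $w$ is a closed, connected, co-oriented hypersurface. Its intersection number with every loop is zero, so its complement has exactly two components $w^-$ and $w^+$, named according to the co-orientation.

Choose a countable $G$-invariant set $\mathcal L$ of leaves whose union is dense and contains $V$. It suffices to find a random order on $\mathcal L$ which increases with height in every box. Indeed, a positive path between points of $V$ can be cut, at points on leaves of $\mathcal L$, into arcs lying in boxes. So we can order $V$ by leaves, and break ties with independent labels.

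*Step 1: a random cyclic order.* For a finite set $\mathcal F\subset\mathcal L$, let $\mathcal T_{\mathcal F}$ be the dual graph. Its edges are the leaves in $\mathcal F$, and its vertices are the components of their complement. It is a tree, since each edge separates it.

We define an alternating function $c:\mathcal L^3\to\{0,\pm1\}$, nonzero on triples of distinct leaves. Suppose first that one leaf of the triple separates the other two. We then fix the sign by requiring
$$c(x,y,z)=1\quad\text{if }x\subset y^-\text{ and }z\subset y^+.\tag{2-3}$$

Suppose next that none of $x,y,z$ separates the other two. Every $w\in\mathcal L$ then has exactly one side $m(w)$ containing at least two of them. Call the function $m$ the *centre* of the triple. In any tree $\mathcal T_{\mathcal F}$ containing the edges $x,y,z$, it selects the side of each edge which contains the median vertex of these three edges. Therefore any two of the sets $M^\circ-m(w)$ are nested or disjoint.

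Declare two leaves equivalent if they lie in a common set $M^\circ-m(w)$, and call such a $w$ a *witness*. This is an equivalence relation depending only on $m$. We call its classes the *branches* at $m$. The leaves $x,y,z$ lie in three different branches.

There are countably many pairs consisting of a centre and a branch at it, and $G$ permutes them. Give these pairs independent uniform labels. Set $c(x,y,z)=1$ if the labels of the branches containing $x,y,z$ increase in this order, and extend by alternation.

Almost surely $c$ is defined, and it satisfies
$$c(x,y,z)=c(o,x,y)+c(o,y,z)+c(o,z,x)\qquad(o,x,y,z\in\mathcal L).\tag{2-4}$$
If two of the leaves coincide, this follows from alternation. For four distinct leaves, choose a finite set $\mathcal F$ which contains

- the four leaves;
- for any two different centres of their triples, a leaf on which these centres differ;
- a witness for each equivalence among the four leaves at each of these centres.

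Different centres then correspond to different vertices of $\mathcal T_{\mathcal F}$. Two of the four leaves lie in the same direction from such a vertex exactly when they lie in the same branch.

Attach a pendant edge to the midpoint of each of the edges $o,x,y,z$. Embed the resulting tree in the plane subject to two rules. At each of the four midpoints, the counterclockwise order is: negative side, pendant edge, positive side. At each centre, the directions leading to the four leaves occur counterclockwise in the order of their labels.

The cyclic order of three tips of a planar tree is the cyclic order of the corresponding directions at their median. Hence $c$ records the cyclic order of the four pendant tips, and (2-4) follows.

*Step 2: a linear order.* For a box $W$, let $\mathcal L_W$ be the set of leaves in $\mathcal L$ which meet $W$. For $x,y\in\mathcal L_W$, let $s_W(x,y)$ be the sign of the height of $y$ minus the height of $x$. We shall find an antisymmetric function $\rho:\mathcal L^2\to\mathbf Z$ with
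$$\rho(x,y)+\rho(y,z)+\rho(z,x)=c(x,y,z),\qquad \rho|_{\mathcal L_W^2}=s_W\ \text{ for every box }W.\tag{2-5}$$

Fix $o\in\mathcal L$. The function $c(o,\cdot,\cdot)$ satisfies the first equation by (2-4), and $s_W$ satisfies it on $\mathcal L_W$ by (2-3). Hence
$$s_W(x,y)=c(o,x,y)+n_W(y)-n_W(x)$$
for some function $n_W:\mathcal L_W\to\mathbf Z$. Regard $n_W$ as a function on a dense subset of $W$.

On any box contained in $W\cap W'$, the difference $n_W-n_{W'}$ is constant. It therefore extends uniquely to a locally constant function on $W\cap W'$, and these functions form a Čech 1-cocycle. Since $H^1(M^\circ;\mathbf Z)=0$, we can add constants to the $n_W$ so that they agree on overlaps. The resulting function is constant along leaves, so it defines $n_*:\mathcal L\to\mathbf Z$. Now
$$\rho(x,y)=c(o,x,y)+n_*(y)-n_*(x)$$
satisfies (2-5).

Any two leaves in $\mathcal L$ are joined by a finite sequence $x_0,\dots,x_l$ in $\mathcal L$ whose consecutive members meet a common box. The recursion
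$$\rho(x_0,x_{j+1})=\rho(x_0,x_j)+\rho(x_j,x_{j+1})-c(x_0,x_j,x_{j+1})$$
shows that (2-5) determines $\rho$. Thus $\rho$ depends measurably and equivariantly on $c$.

Modulo 2, the indicator function of $x\ne y$ also satisfies (2-5). By the same recursion, $\rho(x,y)$ is odd whenever $x\ne y$.

Put $x<y$ if $\rho(x,y)>0$. Any two distinct leaves are then comparable. If $x<y$ and $y<z$, then $\rho(x,z)\ge1+1-1>0$, so the relation is transitive. It increases with height in every box. This proves Claim 1. ∎

### 2.6. Proof of Claim 2

All choices below are made $G$-equivariantly.

*Step 1: a descending homotopy.* In each chart $U_p$ consider the discs
$$\Delta_p=\{|x|\le1,\ y=0\},\qquad\Delta'_p=\{|x|\le2,\ y=0\}.$$
By (2-1) there is a vector field $v$ which satisfies $\omega(v)<0$ off $Z$ and equals $x\partial_x-y\partial_y$ on each $U_p$.

Define a homotopy $F_t$, starting at the identity, in two stages. First follow $v$ for a small time $t_0\le\log2$. Then apply the maps $(x,y)\mapsto(x,(1-s\kappa(x,y))y)$ for $0\le s\le1$. Here $\kappa$ has values in $[0,1]$, is supported in the interior of $U_p$, and equals 1 near $p$. By (2-1), (P0) and the definition of $\prec$:

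- $F_t(u)\preceq u$ for all $u$ and $t$, and $F_1(u)\prec u$ for $u\notin Z$;
- $F_1$ fixes $p$ and maps a neighbourhood of $p$ into $\Delta_p$;
- $F_t(\Delta_p)\subset\Delta'_p$, and $F_t(\partial\Delta_p)\subset\{1\le|x|\le2,\ y=0\}$.

Choose a triangulation of $M$ in which the discs $\Delta_p$ and $\Delta'_p$ are subcomplexes. We work with the lift to $\tilde M$ of its $m$-th barycentric subdivision, where $m$ is large.

There is an equivariant chain retraction from singular to simplicial integer chains which respects every subcomplex. It is constructed by induction on dimension, together with a homotopy to the identity, using the equality of singular and simplicial homology for each subcomplex. This retraction turns maps and homotopies into chain maps and chain homotopies. The chain assigned to a simplex lies in the smallest subcomplex containing its image or its track, respectively.

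In particular, $F_t$ gives a chain map $A$ and a homotopy $T_0$ with
$$\partial T_0+T_0\partial=1-A.$$

*Step 2: descending operators.* Consider sequences $P=(P_m)$, where $P_m$ is an equivariant endomorphism of the integer chains of the $m$-th subdivision. We require that $P_m$ move simplices by a distance bounded independently of $m$.

The *support* of $P$ is the set of pairs $(u',u)\in\tilde M\times\tilde M$ such that, along a subsequence, there are simplices $\tau_m\to u'$ and $\sigma_m\to u$ with $\tau_m$ occurring in $P_m\sigma_m$. It is closed, $G$-invariant and compact modulo $G$. The support of a sum lies in the union of the supports. The support of a product lies in their composite as relations, because the intermediate simplices have a convergent subsequence.

The sequences supported in $\preceq$ therefore form a ring $\mathcal A$. Those supported in $\prec$ form a two-sided ideal $\mathcal J\subset\mathcal A$. We write $\equiv$ for congruence modulo $\mathcal J$. The ring $\mathcal A$ contains $\partial$, $A$, $T_0$, and all projections onto invariant sets of simplices.

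Let $\chi$ be the projection onto those simplices of the discs $\Delta_p$ which lie in $\{|x|\le1/2\}$. We have
$$\chi A\equiv A.\tag{2-6}$$
Indeed, $(1-\chi)A$ kills the simplices near a zero, and $F_1(u)\prec u$ for every other point $u$.

*Step 3: the contribution of the zeros.* Orient $\Delta_p$, and let $[\Delta_p]$ be its fundamental chain. Choose a top-dimensional simplex $\sigma_p$ of $\Delta_p$ containing $p$, oriented compatibly. Let $\Pi$ be the projection onto the simplices $\sigma_p$.

Dilate $\Delta_p$ from an interior point of $\sigma_p$, stopping each point when it reaches $\partial\Delta_p$. Continue until the complement of the interior of $\sigma_p$ has been carried into $\partial\Delta_p$. This gives a chain map $B$ and a homotopy $T_1$ such that
$$\partial T_1+T_1\partial=1-B\quad\text{on the chains of the discs }\Delta_p.$$
For index 0 we have $B=1$ and $T_1=0$. Extend $B$ and $T_1$ by zero to all other simplices.

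As $m\to\infty$, the centre of the dilation tends to $p$. The limit track of a point $u\ne p$ is therefore the outward radial segment from $u$. Also, every point of $\Delta_p$ is $\preceq p$. Hence $B,T_1\in\mathcal A$.

The map $B$ sends each simplex of $\Delta_p$ other than $\sigma_p$ to a chain in $\partial\Delta_p$, and it fixes $[\Delta_p]$. Therefore
$$B\sigma_p=[\Delta_p],\qquad B(1-\Pi)\chi\equiv0.\tag{2-7}$$

Put
$$E=B\Pi A,\qquad e=1-E,\qquad T=T_0+T_1\chi A.$$
By (2-6), $\chi A$ commutes with $\partial$ modulo $\mathcal J$. Using (2-6), (2-7) and $\Pi\chi=\Pi$, we get
$$\partial T+T\partial\equiv1-A+(1-B)\chi A\equiv1-B\chi A\equiv e.\tag{2-8}$$

We next check that $E$ is an idempotent. One has
$$A[\Delta_p]=[\Delta_p]-\partial T_0[\Delta_p]-T_0\partial[\Delta_p].$$
The chain $T_0[\Delta_p]$ is zero, since it lies in $\Delta'_p$ and its degree exceeds $\dim\Delta'_p$. The last term lies in $\{1\le|x|\le2,\ y=0\}$. Hence $\Pi A[\Delta_p]=\sigma_p$, and $E[\Delta_p]=[\Delta_p]$. So $E^2=E$ exactly, and in degree $j$ the image of $E$ is a free $\mathbf Z[G]$-module of rank $c_j(\omega)$.

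Finally, (2-7) gives
$$\partial E=B\partial\Pi A=B(1-\Pi)\chi\,\partial\Pi A\equiv0.$$
By (2-8), $E$ commutes with $\partial$ modulo $\mathcal J$. Thus $e\partial\equiv\partial\equiv\partial e$.

*Step 4: the operator $N$.* We normalize the homotopy in the way usual in homological perturbation theory. Put $T'=eTe$ and $H=T'\partial T'$. Then $\partial T'+T'\partial\equiv e$, and consequently
$$\partial T'\partial\equiv\partial,\qquad \partial T'^2\equiv T'-T'\partial T'\equiv T'^2\partial.$$
The first congruence gives $\partial H+H\partial\equiv e$, and the second gives $H^2\equiv0$. Also $eH=H$. Hence $D=\partial+H$ satisfies
$$DeD+E\equiv D^2+E\equiv1.$$

Let $\operatorname{pr}$ be the projection onto the degrees $i,i-2,\dots$, and define
$$N=\operatorname{pr}\,(DeD+E-1)\operatorname{pr}\ \in\ \mathcal J.$$
Fix $m$ and pass to $\ell^2$ chains. Since $D$ maps $X$ into $Y\oplus C_{i+1}$, we have
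$$(1+N)X\subset D(eY)+\partial C_{i+1}+EX.$$
Here
$$\dim eY=\dim Y-(c_{i-1}+c_{i-3}+\cdots),\qquad \dim EX=c_i+c_{i-2}+\cdots.$$
This proves (a) for every large $m$.

*Step 5: the map $\mu$.* The operator $N$ is a polynomial, of degree bounded by an absolute constant, in $\partial,A,T_0,B,T_1$ and coordinate projections. We choose the charts $U_p$, and then $t_0$, so small that the two members of any pair in the support $S$ of $N$ are closer together than any two distinct zeros. Since $S$ lies in $\prec$, property (P1) shows that it contains no pair of zeros.

There is a small $\delta>0$ with the following property. *If one member of a pair in $S$ is within $\delta$ of a zero $p$, then the other is farther than $\delta$ from $Z$, and the pair remains in $\prec$ when the first is replaced by $p$.* Otherwise, by compactness of $S/G$, counterexamples with $\delta\to0$ would converge, after translation, to a pair in $S$ with one member in $Z$. Its other member lies in $M^\circ$, and (P2) gives a contradiction.

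Put $\mu(\sigma)=p$ if the barycentre of $\sigma$ is within $\delta$ of a zero $p$. Otherwise let $\mu(\sigma)$ be the barycentre.

Suppose that (b) fails for pairs $(\tau_m,\sigma_m)$ with $m\to\infty$. After translating and passing to a subsequence, these pairs converge to some $(u',u)\in S$.

If $\mu(\sigma_m)$ is a zero for infinitely many $m$, we may assume that it is a fixed zero $p$. Then $u$ is within $\delta$ of $p$. Hence $u'\prec p$, and $\mu(\tau_m)$ is eventually the barycentre of $\tau_m$, which tends to $u'$. By (P2), condition (b) holds for these $m$ when they are large. The case in which $\mu(\tau_m)$ is infinitely often a zero is symmetric.

In the remaining case $u,u'\in M^\circ$, and (P2) applies directly. Each case gives a contradiction, so (b) holds for large $m$. This proves Claim 2 and Theorem 1. ∎

**2.7. Remark.** The same proof allows twisting by an arbitrary flat complex vector bundle of rank $d$ on $M$. The right side of (1-1) is then formed from the twisted von Neumann Betti numbers, divided by $d$. Carry out 2.6 on the universal covering, so that all operators are matrices over $\mathbf Z[\pi]$, and tensor with $\ell^2(G)\otimes\mathbf C^d$. The estimate (2-2) holds with each $c_j$ multiplied by $d$, and (b) descends to $\tilde M$. In 2.4 each simplex now carries $d$ basis vectors, which we place consecutively in the order.

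## §3. Proof of Theorem 5

We first construct a matrix over a group ring, and then realize it as a return map on the homology of level surfaces. Write $\operatorname{rk}$ for the von Neumann rank. It is subadditive, and it does not change when the group is enlarged. It also satisfies
$$\operatorname{rk}(PQ-P'Q')\le\operatorname{rk}(P-P')+\operatorname{rk}(Q-Q').\tag{3-1}$$

**3.1. Lemma.** *There exist a finite elementary abelian 2-group $\Gamma$, an element $z\in\Gamma$, and an element $f\in\mathbf Z[\Gamma]$ with support $S$, such that $\operatorname{rk}(f-z)<1/6$ and $z$ is not a product of fewer than 27 elements of $S$.*

*Proof.* Start with $\Gamma_0=\{1,z\}$ and $f_0=z$. Suppose that $f_j\in\mathbf Z[\Gamma_j]$ has support $S_j$. For each $s\in S_j$ take a large elementary abelian 2-group $K_s$, and put
$$\Gamma_{j+1}=\Gamma_j\times\prod_{s\in S_j}K_s,\qquad f_{j+1}=-\sum_{s\in S_j}f_j(s)\sum_{k\in K_s-\{1\}}sk.$$
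The sum of all elements of $K_s$ has rank $1/|K_s|$. Hence $\operatorname{rk}(f_{j+1}-f_j)\le\sum_s1/|K_s|$, which we make smaller than $1/18$.

We show by induction that at least $3^j$ elements of $S_j$ are needed to express $z$. Write $z$ as a product of elements $sk\in S_{j+1}$. The elements $s\in S_j$ used an odd number of times have product $z$, so there are at least $3^j$ of them. None is used just once, because the $K_s$-coordinate of the product is trivial. So the product has at least $3^{j+1}$ factors. Take $\Gamma=\Gamma_3$ and $f=f_3$. ∎

### 3.2. The matrix

Use square matrices of size $r=|S|+2$, indexed by $\{1,2\}\sqcup S$, with matrix units $e_{ab}$. Put
$$D=\operatorname{diag}(1,1,(s)_{s\in S}),\qquad U=1+\sum_{s\in S}f(s)e_{1s},\qquad V=1+\sum_{s\in S}e_{s2}.$$
Then $D^2=1$ and $U,V\in GL_r(\mathbf Z)$. The commutator identity for elementary matrices gives
$$U\,(DVD)\,U^{-1}(DV^{-1}D)=1+fe_{12}.$$
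Let $w\in GL_r(\mathbf Z)$ be $\begin{pmatrix}0&1\\-1&0\end{pmatrix}$ on the first two coordinates and the identity on the others. It conjugates $1+fe_{12}$ to $1-fe_{21}$. Hence the matrix
$$R=(1+fe_{12})(1-fe_{21})(1+fe_{12})\,w^{-1}z$$
has the form $\Phi_1D_1\cdots\Phi_{13}D_{13}$, where $\Phi_j\in GL_r(\mathbf Z)$, $D_1=\dots=D_{12}=D$, and $D_{13}=z\cdot1$. By Lemma 3.1:

(∗) *A product of diagonal entries, one from each of $D_1,\dots,D_{13}$, is never equal to 1.*

If $f$ is replaced by $z$ in the formula for $R$, the result is $\operatorname{diag}(1,1,z,\dots,z)$. By (3-1), $R$ differs from this diagonal matrix by a matrix of rank less than $1/2$.

Let $\Lambda=\Gamma'*\Gamma''$ be the free product of two copies of $\Gamma$, and let $R'$ and $R''$ be the corresponding copies of $R$. Write
$$T=R'R''=\Phi_1D_1\cdots\Phi_{26}D_{26}.$$
This matrix differs from $\operatorname{diag}(1,1,z'z'',\dots,z'z'')$ by a matrix of rank less than 1. Therefore
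$$r-\operatorname{rk}(1-T)>1.\tag{3-2}$$

### 3.3. The manifold

Take $r$ oriented tori, with standard homology bases $a_l,b_l$. Thicken them, and join their upper sides by $r-1$ handles of index 1. This gives a connected cobordism from the tori to a surface of genus $r$. Both boundary inclusions induce isomorphisms on $H_1$.

Every integral symplectic matrix is induced by a diffeomorphism of the surface. Glue the cobordism to its reverse by a diffeomorphism which acts by $\Phi_j$ on the span of the $a_l$, and by its inverse transpose on the span of the $b_l$. Here matrices act on row vectors. The result is a connected cobordism $Q_j$ from $r$ tori to $r$ tori. It has a Morse function with $r-1$ critical points of index 1, the same number of index 2, and no others.

Glue $Q_1,\dots,Q_{26}$ cyclically to form $M$. The Morse functions combine into a map $M\to S^1$. Its differential $\omega$ is a closed form with
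$$c_1(\omega)=26(r-1).$$

Label the $r$ tori between $Q_j$ and $Q_{j+1}$ by the diagonal entries of $D_j$. Multiplying the labels of the tori crossed by a loop, with exponents given by the signs of the crossings, defines a homomorphism $\pi_1(M)\to\Lambda$. Let $\pi'$ be its kernel. The group $G=\pi/\pi'$ embeds in $\Lambda$, so it is virtually free.

A positive loop crosses all tori in the positive direction, and it goes around the circle at least once. By (∗), its image is conjugate to a nonempty product of nontrivial elements taken alternately from $\Gamma'$ and $\Gamma''$. Hence no positive loop lies in $\pi'$.

### 3.4. The first Betti number

By induction from $G$ to $\Lambda$, we may compute $b_1^{(2)}(\tilde M;G)$ with coefficients in the von Neumann algebra $\mathcal N$ of $\Lambda$, using the dimension function of [L2, Chapter 6]. This local system is trivial on each $Q_j$.

Let $\Theta$ be the union of the $26r$ tori. The Mayer–Vietoris sequence contains the segment
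$$H_1(\Theta;\mathcal N)\xrightarrow{\ \alpha\ }\bigoplus_jH_1(Q_j;\mathcal N)\to H_1(M;\mathcal N)\to H_0(\Theta;\mathcal N)\xrightarrow{\ \beta\ }\bigoplus_jH_0(Q_j;\mathcal N).$$
The kernel of $\beta$ has dimension at least $26r-26=c_1(\omega)$.

The map $\alpha$ splits according to the classes $a_l$ and $b_l$. The cokernel of its first part is generated by 26 copies of $\mathcal N^r$, where a vector $x$ in the $j$-th copy is identified with $x\Phi_jD_j$ in the next. This cokernel is isomorphic to that of $1-T$, which has dimension greater than 1 by (3-2). Therefore
$$b_1^{(2)}(\tilde M;G)=\dim\ker\beta+\dim\operatorname{coker}\alpha>c_1(\omega)+1.$$
This proves Theorem 5. ∎
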